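\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{RHP}{Riemann--Hilbert problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\HH}{\mathsf H}
\newcommand{\ex}{\mathsf e}
\newcommand{\bP}{\mathbf P}
\newcommand{\bz}{\mathbf z}
\newcommand{\eps}{\epsilon}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf Large-space and large-time asymptotics for the random focusing nonlinear Schr\"odinger soliton gas: the logarithmic lifespan and beyond}
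\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$-soliton solutions of the focusing nonlinear Schr\"odinger equation whose poles are sampled independently from a segment $[E,F]$ in the upper half-plane, as $N$ and $|x|+|t|$ tend to infinity together. The known elliptic asymptotics for this spectrum take the limit $N\to\infty$ first, and require $F$ to lie on a curve determined by $E$. For arbitrary $E$ and $F$ we prove that the distance between the $N$-soliton solution and the continuum gas is $N^{-1/2+o(1)}e^{\Lambda(x,t)}$ in the non-decaying sector, where $\Lambda$ is given by the $g$-function and is homogeneous of degree one. The elliptic asymptotics therefore hold at finite $N$ until $\Lambda$ reaches $\frac12\log N$, and we show that they break down there. We then determine the averaged intensity on all scales up to $N/\log^2N$, uniformly in the direction. It is given by a Dirichlet problem with a free curve and an obstacle. The same results hold for continuum gases with smooth non-analytic random densities.
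\end{abstract}

\section{Introduction}

Zakharov \cite{Zak71} proposed the soliton gas in 1971 as a random collection of very many interacting Korteweg--de Vries solitons. Its spectral theory for the focusing nonlinear Schr\"odinger (NLS) equation is due to El and Tovbis \cite{ET}. Girotti, Grava, Jenkins and McLaughlin \cite{GGJM} began the rigorous asymptotic analysis. They let the number $N$ of poles in a Riemann--Hilbert (RH) problem tend to infinity and applied nonlinear steepest descent to the limit.

For the focusing NLS equation, Bertola, Grava and Orsatti \cite{BGO} found that such a limit can forget the location of the poles, an effect called soliton shielding. Yan, Geng and Wei \cite{YGW} placed the poles on a segment $[E,F]$ with an analytic density $r$. They obtained an elliptic wave as $x\to-\infty$. As $t\to+\infty$ they obtained a decaying, a modulated elliptic and an unmodulated elliptic region, with error $\mathcal O(t^{-1})$ in the last two. Their large-time theorem assumes that the spectral bands avoid the real axis and that $F$ lies on a certain trajectory issuing from $E$. It concerns the iterated limit, since the $N$-soliton solution is compared with the gas only for bounded $(x,t)$. The law of large numbers and the central limit theorem of Girotti, Grava, McLaughlin and Najnudel \cite{GGMN} for random NLS solitons also hold for bounded $(x,t)$. Mazzuca and Piorkowski \cite{MP} recently reached times of order $\log N$ for a random Toda condensate, where the spectrum is real and the solution self-averages.

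Here we treat the joint limit for
\begin{equation}\label{NLS}
iq_t+\tfrac12q_{xx}+|q|^2q=0,\qquad (x,t)\in\R^2,
\end{equation}
with no geometric condition on $E$ and $F$. Physically, the band of the elliptic wave is a curved arc, while the solitons sit on a straight segment. The band can leave the segment only because the contributions of the solitons cancel to exponential accuracy. Randomness spoils this cancellation. We determine when this happens and what the intensity is afterwards.

Let $\Sigma=[E,F]$ be parametrized by $k(s)=\frac{E+F}2+\frac{F-E}2s$, $s\in[-1,1]$. Put
\[
\alpha(s)=-\frac{F-E}{\pi}\,r(k(s)),\qquad \Theta(k)=xk+tk^2,\qquad \phi=-\Im\Theta .
\]
For a finite complex measure $\varrho$ on $[-1,1]$, let $\nu[\varrho]$ be the image of $\alpha\varrho$ under $k(\cdot)$. In Section \ref{sec:2} we attach to it a solution $q[\varrho]$ of \eqref{NLS} and a Fredholm determinant $\tau[\varrho]\ge1$ with
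\begin{equation}\label{intensity}
|q[\varrho]|^2=\partial_x^2\log\tau[\varrho].
\end{equation}
The measure $\varrho_0=ds/2$ gives the soliton gas of \cite{YGW}, for which we write $q$ and $\tau$. Let $P_n$ be the orthonormal Legendre polynomials in $L^2(\varrho_0)$.

\begin{assumption}\label{ass}
The points $E\neq F$ of $\C_+$ are arbitrary. The function $r$ is holomorphic near $\overline{\C}_+=\C_+\cup\R$ and has no zeros on $\Sigma$. The random measure $\tilde\varrho$ is one of the following.
\begin{enumerate}[\rm(A)]
\item $\tilde\varrho=N^{-1}\sum_{j=1}^N\delta_{s_j}$, with $s_j$ independent and uniform on $[-1,1]$. Here $\eps:=N^{-1/2}$.
\item $\tilde\varrho=\bigl(1+\eps\sum_{n\ge1}a_n\omega_nP_n\bigr)\varrho_0$, with $0<\eps\le1$ and $\omega_n$ independent and uniform on $[-1,1]$. The fixed numbers $a_n>0$ satisfy $\sum a_n^2<\infty$ and $a_n^{1/n}\to1$.
\end{enumerate}
We write $\tilde q=q[\tilde\varrho]$, $\tilde\tau=\tau[\tilde\varrho]$ and $L=\log(1/\eps)$.
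\end{assumption}

In case (A), $\tilde q=q_N$ is the $N$-soliton solution with poles $k(s_j)$ and the norming constants of \cite{YGW}, and $L=\frac12\log N$. In case (B), $\tilde q$ is a continuum gas with a non-analytic density. If $a_n=e^{-\sqrt n}$, this density is $C^\infty$ and tends to $r$ with all derivatives as $\eps\to0$.

For $L\in[0,\infty]$ define
\begin{equation}\label{var}
\F(x,t,L)=\inf D(u),\qquad D(u)=\frac1\pi\int_{\C_+}|\nabla u|^2\,dA .
\end{equation}
The infimum is over real continuous functions $u$ on $\overline\C_+$ that vanish on $\R$ and satisfy
\begin{enumerate}[(a)]
\item $E$ and $F$ are joined by a path in $\overline\C_+$ on which $u\ge\phi$;
\item $u\ge\phi-L/2$ on $\Sigma$.
\end{enumerate}
The function $\F$ is homogeneous of degree two. For $L=\infty$ we shall see that the minimizer $u_\infty$ is unique, and that $u_\infty-\phi$ is the imaginary part of the $g$-function. Set
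\begin{equation}\label{Lambda}
\Lambda(x,t)=2\max_\Sigma(\phi-u_\infty).
\end{equation}
Let $\mathcal S$ be the set of $(x,t)$ with $\phi(E)>0$ or $\phi(F)>0$, with the line $t=0$ removed if $\Sigma$ is vertical. For $t>0$ this is the sector $\xi=\frac x{2t}<\xi_*:=-\min(\Re E,\Re F)$. For $\xi\ge\xi_*$ we have $\phi\le0$ on $\Sigma$, so $u_\infty=0$ and $\Lambda\le0$.

We prove the following results.

\begin{theorem}\label{thm1}
Under Assumption \ref{ass} the following hold. All limits are taken as $\eps\to0$.
\begin{enumerate}[\rm(i)]
\item $\Lambda$ is continuous, homogeneous of degree one, and positive on $\mathcal S$.
\item Let $A,\delta>0$. With probability tending to one,
\[
|\tilde q(x,t)-q(x,t)|\le\eps^{1-\delta}e^{\Lambda(x,t)}
\]
for all $(x,t)$ with $|x|+|t|\le AL$ and $\Lambda(x,t)\le(1-2\delta)L$.
\item If $(\hat x,\hat t)\in\mathcal S$ and $\Lambda(\hat x,\hat t)<1$, then
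\[
L^{-1}\log\bigl|(\tilde q-q)(L\hat x,L\hat t)\bigr|\longrightarrow\Lambda(\hat x,\hat t)-1\quad\text{in probability}.
\]
\item Fix $\hat t$. Let $J$ be a bounded open interval containing a point where $\Lambda(\cdot,\hat t)\le1$ and a point where $\Lambda(\cdot,\hat t)>1$. There is $c>0$ such that, with probability tending to one,
\[
\int_J\bigl|(\tilde q-q)(L\hat x,L\hat t)\bigr|^2d\hat x\ge c .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
The function $\F$ is continuous on $\R^2\times[0,\infty]$, and $\F(x,t,L)=\F(x,t,\infty)$ if and only if $\Lambda(x,t)\le L$. For every $\delta>0$ there is $T_0$ such that the following hold for $T\ge T_0$.
\begin{enumerate}[\rm(i)]
\item $|\log\tau(x,t)-\F(x,t,\infty)|\le\delta T^2$ whenever $|x|+|t|\le T$.
\item For every $N\ge T\log^2T$ in case {\rm(A)}, and every $\eps\in(0,1]$ in case {\rm(B)},
\[
\mathbb P\Bigl(\sup_{|x|+|t|\le T}\bigl|\log\tilde\tau(x,t)-\F(x,t,L)\bigr|>\delta T^2\Bigr)\le T^{-2}.
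\]
\end{enumerate}
\end{theorem}

\begin{corollary}[Sharp lifespan]\label{cor1}
Let $\xi_0<\xi_*<\xi_1$ and
\[
t_N=\frac{\log N}{2\max_{\xi_0\le\xi\le\xi_1}\Lambda(2\xi,1)} .
\]
If $0<c<1$, then with probability tending to one $|q_N-q|\le N^{-(1-c)/4}$ for $\xi\in[\xi_0,\xi_1]$ and $0<t\le ct_N$. If $c>1$, there is $c'>0$ such that with probability tending to one $\sup_{\xi\in[\xi_0,\xi_1]}|q_N-q|\ge c'$ at $t=ct_N$.
\end{corollary}

In the setting of \cite{YGW}, let $g(k;\xi)$ be the $g$-function of either elliptic region. Remark \ref{rem:g} gives $\Lambda=2t\max_\Sigma(-\Im g)$. By Theorem \ref{thm1}(ii), with probability tending to one, the theta-function formulas of \cite[Theorem 1.2]{YGW} hold for the $N$-soliton solution itself, with the same error $\mathcal O(t^{-1})$, as long as
\[
t\le\frac{c\,\log N}{4\max_\Sigma\bigl(-\Im g(\cdot\,;\xi)\bigr)},\qquad c<1 .
\]
The large-space formula transfers in the same way. None of our proofs relies on \cite{YGW}.

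\begin{corollary}[The final regime]\label{cor2}
As $T\to\infty$,
\[
|\tilde q(T\hat x,T\hat t)|^2\longrightarrow\partial_{\hat x}^2\F(\hat x,\hat t,0)
\]
in the sense of distributions in $\hat x$. This holds in probability in case {\rm(A)} if $\log N=o(T)$ and $T\log^2T=o(N)$. It holds almost surely in case {\rm(B)} with $\eps$ fixed. For $\hat t>0$ the limit differs from that of $|q|^2$ in every neighbourhood of the front $\hat x=2\xi_*\hat t$. If $\Sigma$ is vertical, the limit is the step function $2\F(-1,0,0)\,\mathbf 1\{\hat x+2\hat t\Re E<0\}$.
\end{corollary}

Thus the analyticity of $r$ in \cite{YGW} cannot be weakened to smoothness. For a vertical segment, arbitrarily small smooth noise eventually turns the averaged intensity into a sharp step.

\begin{remark}
No direction is excluded in Theorem \ref{thm1}(ii) or Theorem \ref{thm2}. In particular they cover the transition rays and bands that meet the real axis. Beyond the threshold we determine the averaged intensity, not the oscillations. We do not resolve the window $\Lambda=L+o(L)$, and we do not derive theta-function formulas for general $E,F$.
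\end{remark}

Several ideas come from earlier work. Max-min energy problems for $S$-curves go back to Gonchar and Rakhmanov \cite{GR}, and for NLS to Kamvissis and Rakhmanov \cite{KR}. For $t=0$ and $L=\infty$, \eqref{var} is a case of the minimal intensity problem of Bertola and Tovbis \cite{BT}. For $L=0$ it is the equilibrium problem for a condensate on $\Sigma$, studied by Kuijlaars and Tovbis \cite{KT}. We obtain the quadratic differential as a Hopf differential, as for harmonic maps into trees \cite{Wolf}. Estimating products of Hankel singular values by Green energies is the method of Parfenov and Prokhorov \cite{Prok}. The error problem of Lemma \ref{lem:response} is that of \cite{GGMN}. A breakdown threshold logarithmic in the noise was found for Pad\'e approximants by Costin, Dunne and Meynig \cite{CDM}.

Section \ref{sec:2} contains the RH problem and its determinant, and Section \ref{sec:3} constructs the $g$-function. Section \ref{sec:4} analyses the gas by a maximum principle, which replaces the local parametrices. Section \ref{sec:5} treats the region $\Lambda<L$. Section \ref{sec:6} proves Theorem \ref{thm2} and the breakdown.

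\section{The soliton gas and its Fredholm determinant}\label{sec:2}

Let $\lambda$ be a finite complex measure with compact support in $\C_+$.

\begin{RHP}\label{RHP1}
Find a matrix $X=(X_1,X_2)$, with $X_1$ holomorphic off $\supp\lambda$ and $X_2$ holomorphic off the conjugate set, such that
\begin{equation}\label{system}
X_1(k)=e_1+\int\frac{X_2(z)}{k-z}\,d\lambda(z),\qquad
X_2(k)=e_2-\int\frac{X_1(\bar z)}{k-\bar z}\,d\bar\lambda(z).
\end{equation}
\end{RHP}

Put $\ex_z(y)=e^{izy}\in L^2(0,\infty)$ and $\mathsf h=\int\ex_z\,d\lambda$. Let $\HH=\int\ex_z\otimes\ex_z\,d\lambda$ be the trace class operator with kernel $\mathsf h(y+y')$, and let
\[
\tau\{\lambda\}=\det(I+\HH^*\HH).
\]
Write $X_2=e_2+\int_0^\infty a(y)e^{iky}dy$ in $\C_+$ and $X_1=e_1+\int_0^\infty b(y)e^{-iky}dy$ in $\C_-$. Then \eqref{system} becomes
\begin{equation}\label{GLM}
b=i\mathsf he_2+i\HH a,\qquad a=i\bar{\mathsf h}e_1+i\HH^*b .
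\end{equation}
Since $I+\HH^*\HH\ge I$, there is a unique solution. It depends continuously on $\lambda$ under weak convergence with supports in a fixed compact set.

For $\lambda=e^{2i\Theta}\nu[\varrho]$ we set $q[\varrho]=2i\lim_{k\to\infty}kX_{12}$ and $\tau[\varrho]=\tau\{\lambda\}$. For $\varrho_0$, \eqref{system} says that $X_{1+}-X_{1-}=2ire^{2i\Theta}X_2$ on $\Sigma$, which is the gas problem of \cite{YGW}. For finitely many atoms it is the reflectionless problem of Zakharov and Shabat \cite{ZS}. In that case \eqref{NLS}, \eqref{intensity} and
\begin{equation}\label{sym}
\det X=1,\qquad X(k)=\sigma_2\overline{X(\bar k)}\sigma_2
\end{equation}
are classical, $\sigma_2$ being the second Pauli matrix. They extend to all measures by continuity. In particular $X$ is unitary on $\R$, so
\begin{equation}\label{apriori}
|X_2|\le1\quad\text{in }\C_+ .
\end{equation}

\begin{lemma}\label{lem:zeros}
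Let $\mathbf n\in\C^2$ be a unit vector and let $z_1,\dots,z_n\in\C_+$ be distinct zeros of $\mathbf n^*X_2$. Then $\tau\{\lambda\}\ge\prod_j|X_2(z_j)|^{-2}$.
\end{lemma}

\begin{proof}
For large $l\in\C_+$ put $p_j(k)=iX_2(l)^*X_j(k)/(k-\bar l)$. By \eqref{sym}, $X_2(l)^*X_1(\bar l)=0$ and $X_2(l)^*X_2(\bar l)=1$. Subtracting from \eqref{system} its value at $k=\bar l$ gives
\[
p_1(k)=\int\frac{p_2(z)}{k-z}\,d\lambda,\qquad p_2(k)=\frac i{k-\bar l}-\int\frac{p_1(\bar z)}{k-\bar z}\,d\bar\lambda .
\]
Solving as in \eqref{GLM}, with $\mathsf R=(I+\HH^*\HH)^{-1}$, we get
\[
\langle\mathsf R\bar\ex_l,\bar\ex_k\rangle=X_2(l)^*X_2(k)\,\frac i{k-\bar l}=X_2(l)^*X_2(k)\,\langle\bar\ex_l,\bar\ex_k\rangle .
\]
By analyticity this holds for all $k,l\in\C_+$. The vectors $X_2(z_j)$ are parallel, so the compression of $\mathsf R$ to the span of the $\bar\ex_{z_j}$ has determinant $\prod|X_2(z_j)|^2$. As $0<\mathsf R\le I$, this is at least $\det\mathsf R=1/\tau\{\lambda\}$.
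\end{proof}

Let $G(z,w)=\log\bigl|\frac{z-\bar w}{z-w}\bigr|$. We write $G\mu$ for the Green potential of $\mu$, and $\I(\mu)=\int G\mu\,d\mu=\frac12D(G\mu)$. In the Hilbert--Schmidt norm, $\tau\{\lambda\}=\|\bP\{\lambda\}\|^2$, where
\begin{equation}\label{ext}
\bP\{\lambda\}=\bigoplus_{n\ge0}\wedge^n\HH=\bigoplus_{n\ge0}\frac1{n!}\int\ex_\bz\otimes\ex_\bz\,d\lambda^{\otimes n}(\bz),\qquad \ex_\bz=\ex_{z_1}\wedge\dots\wedge\ex_{z_n}.
\end{equation}
Cauchy's formula for $\langle\ex_\bz,\ex_{\mathbf w}\rangle=\det\bigl(i/(z_a-\bar w_b)\bigr)$ gives
\[
\mathcal C(\bz):=\|\ex_\bz\|^2=\prod_a(2\Im z_a)^{-1}\exp\Bigl(-\sum_{a\ne b}G(z_a,z_b)\Bigr).
\]

\begin{lemma}\label{lem:affine}
The vector $\bP\{\lambda+\sum_{j=1}^nc_j\delta_{z_j}\}$ is affine in each $c_j$. The coefficient of $c_1\cdots c_n$ has squared norm $\mathcal C(\bz)^2\,\tau\{B^2\lambda\}$, where $B(k)=\prod_j\frac{k-z_j}{k-\bar z_j}$.
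\end{lemma}

\begin{proof}
A wedge product with a repeated point vanishes, which gives the first claim. The coefficient is $\bigoplus_m\frac1{m!}\int(\ex_\bz\wedge\ex_{\mathbf w})^{\otimes2}d\lambda^{\otimes m}(\mathbf w)$. By Cauchy's formula,
\[
\langle\ex_\bz\wedge\ex_{\mathbf w},\ex_\bz\wedge\ex_{\mathbf w'}\rangle=\mathcal C(\bz)\langle\ex_{\mathbf w},\ex_{\mathbf w'}\rangle\prod_aB(w_a)\overline{B(w_a')}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:upper}
Let $U$ be continuous on $\overline\C_+$, with $U|_\R=0$ and $D(U)<\infty$. Let the measures $\lambda_T$ be supported in a fixed compact subset of $\C_+$ and satisfy $\int e^{-2TU}d|\lambda_T|\le1$. Then $\limsup_{T\to\infty}T^{-2}\log\tau\{\lambda_T\}\le D(U)$.
\end{lemma}

\begin{proof}
Given $z_1,\dots,z_n$ in the compact set, let $m$ be the sum of the uniform probability measures on the circles of small radius $\varsigma$ about them. By superharmonicity, $\I(m)\le\sum_{a\ne b}G(z_a,z_b)+C_\varsigma n$. Also $\I(m)\ge cn^2$ with $c>0$ independent of $\varsigma$. By the Cauchy--Schwarz inequality, $\int U\,dm\le(D(U)\I(m)/2)^{1/2}$. Let $o_\varsigma$ be the modulus of continuity of $U$ at scale $\varsigma$ near the compact set. For $0<\delta<1$,
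\begin{align*}
\log\mathcal C(\bz)+2T\sum_aU(z_a)&\le\frac{T^2D(U)}{2(1-\delta)}-\delta cn^2+n(2To_\varsigma+C'_\varsigma)\\
&\le\frac{T^2D(U)}{2(1-\delta)}+\frac{(2To_\varsigma+C'_\varsigma)^2}{4\delta c}.
\end{align*}
Insert this in the bound $\tau^{1/2}\le\sum_n\frac1{n!}\int\mathcal C\,d|\lambda_T|^{\otimes n}$, which follows from \eqref{ext}. Then let $T\to\infty$, $\varsigma\to0$ and $\delta\to0$, in this order.
\end{proof}

We shall use two standard consequences of the perturbation inequalities for singular values. If $\HH,\HH'$ belong to $\lambda,\lambda'$, then
\begin{equation}\label{pert}
\Bigl|\log\frac{\tau\{\lambda\}}{\tau\{\lambda'\}}\Bigr|\le
\begin{cases}\|\HH-\HH'\|_1&\text{always},\\ \log\bigl(1+\max(\|\HH\|,\|\HH'\|)^2\bigr)&\text{if $\HH-\HH'$ has rank one}.\end{cases}
\end{equation}

\section{The $g$-function}\label{sec:3}

Put $\ell=L/2$ and $v=u-\phi$. A \emph{band point} is a point of $\C_+$ near which $v=-|h|$, where $h$ is harmonic, vanishes at the point, and has nonzero gradient.

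\begin{prop}\label{prop:g}
Let $(x,t)\ne(0,0)$ and $L\in[0,\infty]$. The infimum in \eqref{var} is attained. Every minimizer tends to zero at infinity and has the form $u=G\mu+G\sigma$, with $\mu,\sigma\ge0$ and
\[
\supp\sigma\subset K:=\{k\in\Sigma:v(k)=-\ell\}.
\]
If $L=0$, then $\mu=0$. If $L>0$, the following hold.
\begin{enumerate}[\rm(i)]
\item There is a simple piecewise $C^1$ arc $\Gamma\subset\{v\ge0\}$ from $E$ to $F$ with $\supp\mu\subset\Gamma$. Outside a finite set $Z$, which contains the endpoints and the corners, every point of $\Gamma\cap\C_+$ either has $v>0$ or is a band point.
\item Extend $v$ by $v(\bar k)=-v(k)$. Then $Q=(2i\partial_kv)^2$ is holomorphic off $K\cup\bar K$, except for at most simple poles at $E,F,\bar E,\bar F$. At infinity $Q=(\Theta'+\mathcal O(k^{-2}))^2$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: relaxation.} Let $\mathcal R$ be the double cover of $\C_+\setminus\{E,F\}$ defined by $\sqrt{(k-E)(k-F)}$. Consider functions $u$ with $D(u)<\infty$ and zero trace on $\R$, represented quasi-continuously. Call $u$ admissible if (b) holds quasi-everywhere and
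\begin{enumerate}[(a$'$)]
\item $v^-:=\max(-v,0)$ equals $|y|$ for some $y\in H^1_{\rm loc}(\mathcal R)$ that is odd under the exchange of sheets.
\end{enumerate}
For continuous $u$, (a) implies (a$'$). Indeed the cover is trivial off the path, and we may take $y=\pm v^-$ on the two sheets. This is the $H^1_{\rm loc}$ limit of the functions $\pm(v^--\delta)^+$, which vanish near the path.

The admissible class contains a cutoff of $\phi$. It is weakly closed, because $|\nabla y|=|\nabla v^-|$. Hence it contains a minimizer $u$ of $D$. Since $\phi$ is harmonic, $v$ minimizes $\int|\nabla v|^2$ among admissible modifications of bounded support. We show that every such $u$ is continuous, satisfies (a), and has the stated properties. This suffices, since the two infima then coincide.

\emph{Step 2: continuity.} Take a small disc such that $v$ and $y$ are absolutely continuous over its boundary circle. This holds for almost every radius. Let $m$ and $M$ be the minimum and maximum of $v$ on the circle. We claim that replacing $v$ in the disc by $\tilde v=\max(m,\min(v,M))$ is admissible.

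If $M\ge0$, truncate $y$ at $\pm\max(-m,0)$. Condition (b) persists because $\tilde v\ge\min(v,0)$. If $M<0$, then $y$ does not vanish over the circle. So the disc contains neither $E$ nor $F$, and we may use $\pm\tilde v$ on the two sheets. If this disc meets $\Sigma$, so does its boundary. Hence $M\ge-\ell$, and (b) persists.

By minimality $v=\tilde v$. The same argument applies to half-discs centred on $\R$. Thus the oscillation of $v$ in a disc is at most its oscillation on the boundary, and the Courant--Lebesgue lemma shows that $v$ is continuous on $\overline\C_+$. The case $M<0$ also shows that $v(E),v(F)\ge0$.

\emph{Step 3: superharmonicity.} Adding a test function $\chi\ge0$ to $v$ is admissible, with $\operatorname{sgn}(y)(|y|-\chi)^+$ in place of $y$. So $v$ is superharmonic in $\C_+$. Small variations of either sign are admissible off $\{v=0\}\cup K$, so $v$ is harmonic there.

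If $L=0$, then (b) implies (a), and $u$ is harmonic off $K$. We may then pass to the last paragraph of Step 6. Assume from now on that $L>0$, so that $K$ is disjoint from $\{v\ge0\}$.

\emph{Step 4: the quadratic differential.} Let $V$ be a smooth vector field with compact support off $K\cup\bar K\cup\{E,F,\bar E,\bar F\}$, and with $V(\bar k)=\overline{V(k)}$. Its flow preserves $\R$ and lifts to $\mathcal R$. Since $v>-\ell$ on $\Sigma\cap\supp V$, composing $v$ with the flow is admissible for short times. The first variation gives $\Re\int Q\,\bar\partial V\,dA=0$. For fields with $V(\bar k)=-\overline{V(k)}$ this identity holds by symmetry. By Weyl's lemma, $Q$ is holomorphic off the excluded set. It is locally integrable, so its singularities at the four points are at most simple poles.

Write $2i\partial_kv=\Theta'+\beta$, where $\beta=2i\partial_ku\in L^2$. Near infinity the holomorphic function $Q/\Theta'^2-1$ lies in $L^1+L^2$, so it tends to zero by the mean value property. Hence $Q=g'^2$ there, with $g'=\Theta'(1+o(1))$, and $\Theta'+\beta=\pm g'$ almost everywhere. For either sign $|g'-\Theta'|\le|\beta|$. Therefore $g'-\Theta'\in L^2$, and we may take $g=\Theta+\mathcal O(k^{-1})$. This proves (ii).

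\emph{Step 5: local structure.} Where $Q\ne0,\infty$, use $g=\int\sqrt Q\,dk$ as a coordinate. Then $2i\partial_gv=\pm1$ almost everywhere. So $v=f(\Im g)$ with $|f'|=1$ almost everywhere. In $\C_+$ the function $f$ is concave by Step 3. Since $v=0$ on $\R$, the real axis consists of trajectories $\Im g=\text{const}$.

Let $v(k_0)=0$ and $g=\int_{k_0}^k\sqrt Q\,dk$. Finitely many trajectories issue from $k_0$. They cut a neighbourhood into sectors, each of which $g$ maps onto a half-disc \cite{Strebel}. After shrinking the neighbourhood, $v=|\Im g|$ or $v=-|\Im g|$ in each sector. A trajectory in $\C_+$ between two negative sectors consists of band points. Hence each point of $\mathcal Z=\{k\in\overline\C_+:v\ge0\}$ is joined to all nearby points of $\mathcal Z$ by piecewise $C^1$ arcs. Except for finitely many points, these arcs run in $\{v>0\}$, in $\R$, or through band points.

Near infinity, the sign in $\Theta'+\beta=\pm g'$ is constant along trajectories. If the minus sign occurred arbitrarily far out, it would occur on a half-strip of trajectories running to infinity. There $|\beta|\ge|g'|$, and $\int|g'|^2dA$ is the area of the half-strip in the $g$-plane, which is infinite. This contradicts $\beta\in L^2$. So $v=\Im g$ near infinity, and all distant points of $\mathcal Z$ lie in the component of $\mathcal Z$ containing $\R$.

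\emph{Step 6: the arc.} By Step 5, every other component of $\mathcal Z$ is compact and has positive distance from the rest of $\mathcal Z$. Suppose $E$ and $F$ were in different components. Then the boundary of a thin polygonal neighbourhood of one of these components would contain a closed curve in $\{v<0\}$ separating $E$ from $F$. Along its lift $y$ would change sign without vanishing, which is impossible.

So $E$ and $F$ are joined by finitely many of the local arcs of Step 5. Erasing loops gives $\Gamma$. Thus (a) holds. Small variations supported off $\Gamma\cup K$ are admissible, so $u$ is harmonic there.

In all cases the odd extension of $u$ is harmonic near infinity with finite Dirichlet integral, so it tends to zero. Being superharmonic with zero boundary values, $u$ is the Green potential of its Riesz measure. Let $\sigma$ be the part of this measure on $K$, and $\mu$ the rest.
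\end{proof}

Both $G\mu$ and $G\sigma$ are continuous, since they are lower semicontinuous and have a continuous sum.

\section{Behaviour of the soliton gas as $|x|+|t|\to\infty$}\label{sec:4}

In this section $T\to\infty$ along a sequence, and $(x,t)/T\to(\hat x,\hat t)\ne(0,0)$. The objects $\phi,v,\mu,\sigma,K,\Gamma,Z$ belong to a minimizer for $(\hat x,\hat t,\hat L)$, where $\hat L\in(0,\infty]$. We insert a Blaschke factor in the density, which will represent the noise in Section \ref{sec:6}.

\begin{prop}\label{prop:wave}
Let $B=B_T$ be finite Blaschke products with zeros in $K$, whose zero counting measures divided by $T$ converge weakly to $\sigma$. Let $X$ solve RH problem \ref{RHP1} for $\lambda=B^2e^{2i\Theta}\nu[\varrho_0]$, and put $U=G\mu$. Then
\begin{equation}\label{wave}
T^{-1}\log|X_2|\le-U+o(1)
\end{equation}
locally uniformly in $\C_+$, with equality locally uniformly off a finite set. Moreover,
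\begin{equation}\label{taulower}
\liminf T^{-2}\log\tau\{\lambda\}\ge2\,\I(\mu).
\end{equation}
\end{prop}

\begin{proof}
Add to $Z$ the finitely many zeros of $r$ on $\Gamma$. Put $W=2irB^2e^{2i\Theta}$ and $\tilde\phi=\phi-G\sigma=U-v$. Near each point of $(\Gamma\cap\C_+)\setminus Z$, the function $\tilde\phi$ is harmonic and $T^{-1}\log|W|\to2\tilde\phi$ uniformly. Define
\[
Y(k)=e_1+\frac1{2\pi i}\int_\Gamma\frac{W(z)X_2(z)}{z-k}\,dz .
\]
The same formula with $\Sigma$ in place of $\Gamma$ gives $X_1$. Hence $Y=X_1+nWX_2$, where the winding number $n$ of $\Gamma-\Sigma$ is bounded and has bounded support. In particular $\det(Y,X_2)=1$. Let
\[
w_T=\max\bigl\{T^{-1}\log|Y|-U,\ T^{-1}\log|X_2|+U\bigr\},\qquad w(k)=\limsup_{T\to\infty,\ k'\to k}w_T(k').
\]
By \eqref{apriori}, and by shifting $\Gamma$ slightly when $k$ lies on it, $w$ is bounded above on $\C_+\setminus Z$.

We claim that near every point of $\C_+\setminus Z$, $w_T$ differs from a subharmonic function by $o(1)$, uniformly. Off $\Gamma$ this is clear, because $U$ is harmonic there. At a point of $\Gamma$, let $Y_\pm$ be the continuations of $Y$ from the two sides, so that $Y_+-Y_-=WX_2$.

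Suppose $v>0$ at the point. Then $U$ is harmonic nearby and $|WX_2|e^{-TU}\le|X_2|e^{TU}$ for large $T$. So replacing $Y$ by $Y_+$ changes $w_T$ by at most $T^{-1}\log2$.

At a band point, $U=\tilde\phi-|h|$, and we may take $h>0$ on the $+$ side. Then
\begin{equation}\label{band}
w_T=\max\bigl\{T^{-1}\log|Y_+|-\tilde\phi+h,\ T^{-1}\log|Y_-|-\tilde\phi-h\bigr\}+o(1).
\end{equation}
Indeed, on the $+$ side the first entry equals $T^{-1}\log|Y|-U$. On that side we also have
\[
|Y_+|e^{-T(\tilde\phi+h)}\le|Y|e^{-TU},\qquad |Y_+-Y_-|e^{-T(\tilde\phi+h)}=|X_2|e^{TU+o(T)} .
\]
The triangle inequality gives both inequalities in \eqref{band}. The other side is symmetric. The maximum in \eqref{band} is subharmonic, so the claim follows.

Consequently $w$ is subharmonic in $\C_+\setminus Z$. Being bounded above, it extends subharmonically to $\C_+$.

Next consider the boundary. We have $|X_1|=1$ on $\R\cup\{\infty\}$, and $|X_1|\le e^{CT}$ on a fixed loop around $\Sigma$. Outside the loop, $T^{-1}\log|X_1|$ is therefore at most $C$ times the harmonic measure of the loop. Also $|nWX_2|\le Ce^{CT\Im k}$, and $U\to0$ at the boundary. Thus $\limsup w\le0$ at every point of $\R\cup\{\infty\}$, and the maximum principle gives $w\le0$.

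Off $Z$ this is \eqref{wave}, and equality follows from $|Y||X_2|\ge1$. The upper bound extends across $Z$ by the maximum principle and the continuity of $U$.

It remains to prove \eqref{taulower}. The average of $\log(|X_2(k)|/|\mathbf n^*X_2(k)|)\ge0$ over unit vectors $\mathbf n$ is an absolute constant. So we can choose $\mathbf n=\mathbf n_T$ such that the integral of this function against $e^{-|k|}dA$ stays bounded. We can also require the zeros $z_j$ of $\mathbf n^*X_2$ to be simple, since this holds for almost every $\mathbf n$. Then $T^{-1}\log|\mathbf n^*X_2|\to-U$ in $L^1_{\rm loc}$, and $T^{-1}\sum\delta_{z_j}\to\mu$ vaguely. For $\chi\in C_c(\C_+)$ with $0\le\chi\le1$, Lemma \ref{lem:zeros}, \eqref{apriori} and \eqref{wave} give
\[
\log\tau\{\lambda\}\ge-2\sum_j\chi(z_j)\log|X_2(z_j)|\ge2T^2\Bigl(\int\chi U\,d\mu-o(1)\Bigr).
\]
Let $\chi\uparrow1$.
\end{proof}

\begin{remark}\label{rem:g}
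Take $\hat L=\infty$ and $B=1$. Then $-U$ is the limit of $T^{-1}\log|X_2|$, so the minimizer $u_\infty$ is unique. The proof of \eqref{wave} does not use minimality. It uses only that $U$ is continuous, harmonic off $\Gamma$ and zero on $\R\cup\{\infty\}$, and that $v=U-\phi$ has the local form in Proposition \ref{prop:g}(i). These are the properties of a $g$-function with the usual signature table. Hence $u_\infty-\phi=t\Im g$ for any such function $g=k^2+2\xi k+\mathcal O(1)$. Also, $r$ is used only near $\Sigma$, $\Gamma$ and the regions between them.
\end{remark}

We shall twice use the following elementary fact. Let $f_T$ and $f$ be functions on a compact metric space. If $f_T(p_T)\to f(p)$ along all sequences $T\to\infty$, $p_T\to p$, then $f$ is continuous and $f_T\to f$ uniformly.

\section{The stable region: $\Lambda<L$}\label{sec:5}

Now $X$ belongs to the unperturbed gas, $v=u_\infty-\phi$, and
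\[
\psi=(\psi_1,\psi_2)^{\top}=X_2e^{i\Theta}.
\]
By Proposition \ref{prop:wave}, $T^{-1}\log|\psi|\to-v$, in the sense stated there. Apply the fact above on $\{|\hat x|+|\hat t|=1\}$. It shows that $\Lambda$ is continuous and that
\[
2\log\max_\Sigma|\psi|=\Lambda(x,t)+o(|x|+|t|).
\]
Homogeneity of $\Lambda$ is clear from the definition. On a fixed ellipse in $\C_+$ with foci $E,F$ we have $|\psi|\le e^{C(|x|+|t|)}$. By the three circles theorem, for every $\delta>0$ there is a smaller confocal ellipse $\gamma$ such that
\begin{equation}\label{psibound}
\max_\gamma|\psi|^2\le C_\delta\,e^{\Lambda(x,t)+\delta(|x|+|t|)}\qquad\text{for all }(x,t).
\end{equation}

Let $k\mapsto k^\#$ be the reflection in the line through $\Sigma$.

\begin{lemma}\label{lem:nosym}
If $(x,t)\in\mathcal S$, there is no disc centred on $\Sigma$ in which $v(k^\#)\equiv v(k)$. Moreover $\Lambda(x,t)>0$.
\end{lemma}

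\begin{proof}
Suppose there is such a disc. The function $Q$ is rational, so $|Q(k^\#)|=|Q(k)|$ everywhere. If $Q$ had no pole, then $Q=\Theta'^2$ and $u_\infty=0$ near infinity. By the minimum principle $u_\infty\equiv0$, which contradicts (a) on $\mathcal S$. Since $Q$ is real, we may therefore assume that $\bar E$ is a pole. Then $\bar E^\#$ is $\bar E$ or $\bar F$.

If $\bar E^\#=\bar F$, then $|E-\bar E|=|E-\bar F|=|F-\bar F|$. As $|E-\bar F|^2=|E-F|^2+4\Im E\Im F$, this forces $E=F$. So $\bar E^\#=\bar E$. Thus $\Sigma$ is vertical, and $t\ne0$ by the definition of $\mathcal S$. The expansion $|Q|=|x+2tk|^2+\mathcal O(|k|^{-1})$ is then symmetric only if $x+2t\Re E=0$. This means $\phi=0$ on $\Sigma$, a contradiction.

If $\Lambda\le0$, then $\Sigma$ itself is a path as in (a), so $u_\infty$ is harmonic off $\Sigma$. The measure $\mu$ is nonzero and has no atoms, so its support contains a band point. Near that point $\{h=0\}$ is a piece of $\Sigma$. By Schwarz reflection $v=-|h|$ is symmetric there, which we have just excluded.
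\end{proof}

This proves Theorem \ref{thm1}(i). For a measure $\eta$ on $[-1,1]$ write $\zeta=\nu[\eta]$ and $\hat\zeta(k)=\int(k-z)^{-1}d\zeta(z)$.

\begin{lemma}\label{lem:response}
Let $\Delta=\max_\gamma|\hat\zeta||\psi|^2$. If $\Delta$ is smaller than a constant depending only on $\gamma$, then
\begin{equation}\label{response}
q[\varrho_0+\eta]-q=-2i\Bigl(\int\psi_1^2\,d\zeta+\overline{\int\psi_2^2\,d\zeta}\Bigr)+\mathcal O(\Delta^2)=\mathcal O(\Delta),
\end{equation}
with constants depending only on $\gamma$.
\end{lemma}

\begin{proof}
Let $\hat\nu$ be the Cauchy transform of $\nu[\varrho_0]$. By \eqref{system}, $\Phi=(X_1-e^{2i\Theta}\hat\nu X_2,\,X_2)$ is holomorphic in $\C_+$, with determinant one. Define $\tilde X$ and $\tilde\Phi$ in the same way from $\varrho_0+\eta$. Put $\mathcal E=\tilde XX^{-1}$ outside $\gamma\cup\bar\gamma$ and $\mathcal E=\tilde\Phi\Phi^{-1}$ inside $\gamma$. Inside $\bar\gamma$ define $\mathcal E$ by the symmetry \eqref{sym}. On $\gamma$, oriented counterclockwise,
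\[
\mathcal E_+=\mathcal E_-\left(I-\hat\zeta\begin{pmatrix}\psi_1\psi_2&-\psi_1^2\\ \psi_2^2&-\psi_1\psi_2\end{pmatrix}\right).
\]
This is a small-norm problem on a fixed contour. The first term of its Neumann series, evaluated by Cauchy's formula, gives \eqref{response}.
\end{proof}

From now on $\eta=\tilde\varrho-\varrho_0$, unless stated otherwise. In both cases $\eta$ is real, its total variation $\|\eta\|$ is bounded by a constant, and
\begin{equation}\label{N1}
\mathbb E\Bigl|\int f\,d\eta\Bigr|^2\le C\eps^2\sup_{[-1,1]}|f|^2 .
\end{equation}
Cauchy's formula on a smaller ellipse gives $\mathbb E\max_\gamma|\hat\zeta|^2\le C_\gamma\eps^2$.

\begin{proof}[Proof of Theorem \ref{thm1}(ii)]
Use \eqref{psibound} with $\delta/(3A)$ in place of $\delta$. With probability tending to one, $\max_\gamma|\hat\zeta|\le\eps^{1-\delta/3}$. On this event $\Delta\le C\eps^{1-2\delta/3}e^{\Lambda}\le C\eps^{4\delta/3}$ throughout the stated region. Apply Lemma \ref{lem:response}.
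\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(iii)]
Let $(x,t)=L(\hat x,\hat t)$, and let $v$ and $\hat\Lambda\in(0,1)$ correspond to $(\hat x,\hat t)$. The upper bound follows from (ii). The linear term in \eqref{response} is $\int f\,d\eta$, where
\[
f(s)=-2i\Bigl(\alpha(s)\psi_1(k(s))^2+\overline{\alpha(\bar s)\psi_2(k(\bar s))^2}\Bigr)=\sum_{n\ge0}f_nP_n(s).
\]
This function is holomorphic and bounded by $e^{CL}$ in a fixed neighbourhood of $[-1,1]$. Hence $|f_n|\le e^{CL-cn}$. Below, the constants $C$ and $A$ do not depend on the small number $\delta>0$.

Choose $k_*\in\Sigma$ with $-2v(k_*)=\hat\Lambda$. It is not an endpoint, since $v(E),v(F)\ge0$, and $v$ is harmonic near it. By Lemma \ref{lem:nosym} there is $k'$ with $|k'-k_*|<\delta$ and $v(k')<v(k'^\#)$. Then $|\psi(k')|^2=e^{-2Lv(k')+o(L)}$, and $|\psi(k'^\#)|$ is exponentially smaller than $|\psi(k')|$.

Define $s'$ by $k(s')=k'$ if $|\psi_1(k')|\ge|\psi_2(k')|$, and by $k(\bar s')=k'$ otherwise. Since $k(\bar s)=k(s)^\#$, one term of $f(s')$ dominates the other, and $|f(s')|\ge e^{(\hat\Lambda-C\delta)L}$. On the other hand $|f(-1)|\le e^{o(L)}$, because $v(E)\ge0$. Now
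\[
f(s')-f(-1)=\sum_{n\ge1}f_n\bigl(P_n(s')-P_n(-1)\bigr),\qquad |P_n(s')|\le\sqrt{2n+1}\,e^{C\delta n}.
\]
The terms with $n>AL$ are negligible if $A$ is large. So some $n\in[1,AL]$ satisfies $|f_n|\ge e^{(\hat\Lambda-C\delta)L}$.

In case (B), condition on all $\omega_m$ with $m\ne n$. This gives $\mathbb P(|\int f\,d\eta|\le\vartheta\eps a_n|f_n|)\le\vartheta$, and $a_n\ge e^{-o(L)}$.

In case (A), the real or the imaginary part of $f$ has variance at least $|f_n|^2/2$ under $\varrho_0$. Also $\sup_{[-1,1]}|f|\le e^{(\hat\Lambda+\delta)L}$. The Berry--Esseen error for that part is therefore $\mathcal O(\eps e^{C\delta L})$, which tends to zero.

In both cases $|\int f\,d\eta|\ge e^{(\hat\Lambda-1-C\delta)L}$ with probability tending to one. By \eqref{psibound} we can also arrange $\Delta^2\le e^{2(\hat\Lambda-1+\delta)L}$. This is negligible for small $\delta$, because $\hat\Lambda<1$.
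\end{proof}

\section{The noise-dominated region: $\Lambda>L$}\label{sec:6}

We first find the largest determinant that a perturbation of size $e^{-L}$ can produce. We then show that random perturbations attain it.

\subsection{The extremal perturbation}

Let $\gamma_T$ be the curve of points at distance $1/T$ from $\Sigma$. With suprema over complex measures $\eta$ on $[-1,1]$, put
\[
\tau_*=\sup\bigl\{\tau[\varrho_0+\eta]:\|\eta\|\le e^{-L}\bigr\},\qquad
\tau^*=\sup\Bigl\{\tau[\varrho_0+\eta]:\oint_{\gamma_T}|\hat\zeta||dk|\le T^4e^{-L}\Bigr\}.
\]
For large $T$ we have $\tau_*\le\tau^*$.

\begin{prop}\label{prop:extremal}
The function $\F$ is continuous. As $T\to\infty$, both $\log\tau_*$ and $\log\tau^*$ equal $\F(x,t,L)+o(T^2)$, uniformly for $|x|+|t|\le T$ and $L\in[0,\infty]$.
\end{prop}

\begin{proof}
By the fact at the end of Section \ref{sec:4}, it suffices to treat sequences with $(x,t,L)/T\to(\hat x,\hat t,\hat L)$. Let $\phi,u,v,\mu,\sigma,K,\Gamma$ and $\ell=\hat L/2$ belong to the limit. If $\hat L=0$, take $\Gamma=\Sigma$. If $\hat x=\hat t=0$, take $\Gamma=\Sigma$ and $u=0$.

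\emph{Upper bound.} For small $\delta>0$, let $\Gamma_\delta$ be the image of $\Gamma$ under $k\mapsto\Re k+i\max(\Im k,\delta)$. By Proposition \ref{prop:g}(ii), $v$ is locally Lipschitz near $\R$. So $v\ge-C\delta$ on $\Gamma_\delta$ for some $C>0$. Take a fixed cutoff $\chi$ equal to one on a large disc, and set
\[
U=u+2C\chi\min(\Im k,\delta).
\]
Then $D(U)\to D(u)$ as $\delta\to0$. We have $U\ge\phi+C\delta$ on $\Gamma_\delta$, and $U\ge\phi-\ell+C\delta$ near $\Sigma$.

By Cauchy's theorem, $\HH$ is unchanged if we replace $\nu[\varrho_0]$ by $-\pi^{-1}r\,dz$ on $\Gamma_\delta$, and $\zeta$ by $(2\pi i)^{-1}\hat\zeta\,dz$ on $\gamma_T$. For large $T$, the new measure multiplied by $e^{2i\Theta}$ satisfies the hypothesis of Lemma \ref{lem:upper}. Letting $\delta\to0$ gives $\limsup T^{-2}\log\tau^*\le D(u)$.

\emph{Lower bound.} If $\hat x=\hat t=0$, use $\tau\ge1$. If $\hat L>0$ and $\sigma=0$, use \eqref{taulower} with $B=1$. This includes the case $\hat L=\infty$.

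Otherwise let $n=\lfloor T\|\sigma\|\rfloor$, and choose $z_1,\dots,z_n\in K$ with
\[
T^{-1}\sum_j\delta_{z_j}\to\sigma,\qquad T^{-2}\sum_{a\ne b}G(z_a,z_b)\to\I(\sigma).
\]
Almost every independent sample from $\sigma/\|\sigma\|$ has these properties, by the law of large numbers for $U$-statistics. Let $\eta$ have atoms of modulus $e^{-L}/n$ at the corresponding parameters, and average $\tau[\varrho_0+\eta]$ over their phases. Parseval's identity and Lemma \ref{lem:affine} give
\[
\log\tau_*\ge4T^2\int(\phi-\ell)\,d\sigma-2T^2\I(\sigma)+\log\tau\{B^2e^{2i\Theta}\nu[\varrho_0]\}-o(T^2).
\]
The logarithm on the right is at least $2T^2\I(\mu)-o(T^2)$. For $\hat L>0$ this is \eqref{taulower}. For $\hat L=0$ it is trivial, since $\mu=0$. On $K$ we have $\phi-\ell=u=G\mu+G\sigma$. Therefore
\[
\liminf T^{-2}\log\tau_*\ge2\I(\sigma)+4\int G\mu\,d\sigma+2\I(\mu)=2\I(\mu+\sigma)=D(u).\qedhere
\]
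\end{proof}

The case $L=\infty$ is Theorem \ref{thm2}(i). The minimizer for each $L$ exists and $u_\infty$ is unique. Hence $\F(x,t,L)=\F(x,t,\infty)$ exactly when $u_\infty$ satisfies (b), that is, when $\Lambda\le L$.

\subsection{Random perturbations are extremal}

\begin{lemma}\label{lem:smallball}
Let $\bP$ map $\C^m$ to a Hilbert space and be affine in each variable. Let $M=\max_{|y_i|\le R}\|\bP(y)\|>0$. Then the set $\{y\in[-R,R]^m:\|\bP(y)\|\le\vartheta M\}$ has measure at most $(CR)^m\vartheta^{1/2}$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Take $R=1$. Let $M_j(y_1,\dots,y_j)$ be the maximum of $\|\bP\|$ over the remaining variables in the unit polydisc. Fix $y_1,\dots,y_{j-1}$. Freeze $y_{j+1},\dots,y_m$ at a point where $M_{j-1}$ is attained, and project onto the direction of $\bP$ at that point. This gives $M_j\ge|a+by_j|$ with $|a|+|b|\ge M_{j-1}$. Hence $\int_{-1}^1M_j^{-1/2}dy_j\le CM_{j-1}^{-1/2}$. Iterating, $\int\|\bP\|^{-1/2}dy\le C^mM^{-1/2}$. Now apply Markov's inequality.
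\end{proof}

Write $m_n(\eta)=\int P_n\,d\eta$.

\begin{lemma}\label{lem:density}
Let $A,\delta>0$ and $d=\lceil AT\rceil$. Let $T$ be large, and let $N\ge T\log^2T$ in case {\rm(A)}. There is an event of probability at least $1-T^{-3}$ on which the law of $(m_1(\eta),\dots,m_d(\eta))$ is at most $\eps^{-d}e^{4\delta d^2}$ times Lebesgue measure.
\end{lemma}

\begin{proof}
In case (B) we have $m_n=\eps a_n\omega_n$, and $\sum_{n\le d}|\log a_n|=o(d^2)$.

In case (A), choose a probability density $\mathfrak p\le b$ on $[-1,1]$ with
\[
\iint\log|s-s'|\,\mathfrak p(s)\mathfrak p(s')\,ds\,ds'>-\log2-\delta .
\]
A normalized truncation of the arcsine density has this property. Cut $[-1,1]$ into $d$ intervals of $\mathfrak p$-mass $1/d$. Let $J_i$ be the concentric subinterval of the $i$th one with length $1/(2bd)$. Points $s_i\in J_i$ satisfy $|s_i-s_j|\ge|i-j|/(2bd)$, and their empirical measure tends to $\mathfrak p$. So for large $d$,
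\[
\prod_{i<j}|s_i-s_j|\ge2^{-d^2/2}e^{-\delta d^2}.
\]

The map $(s_i)\mapsto(\sum_iP_n(s_i))_{n=1}^d$ is injective on $\prod J_i$, because power sums determine a set. Its Jacobian $\det(P_n'(s_i))$ is the Vandermonde product times the leading coefficients of the $P_n'$. These coefficients are at least $2^{n-1}$, so the Jacobian has modulus at least $e^{-2\delta d^2}$. Thus the image of the uniform distribution on $\prod J_i$ has density at most $e^{3\delta d^2}$.

By the Chernoff bound, with probability at least $1-de^{-N/(32bd)}\ge1-T^{-3}$, every $J_i$ contains at least $N'=\lfloor N/(8bd)\rfloor$ sample points. Condition on which interval, if any, contains each sample point. Then $(Nm_n)_{n=1}^d$ is a sum of $N'$ independent vectors of the above kind and an independent remainder.

Bobkov and Chistyakov \cite[Theorem 1]{BC} proved that independent random vectors $V_j$ in $\R^d$ satisfy
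\[
\mathsf M\Bigl(\sum_jV_j\Bigr)^{-2/d}\ge e^{-1}\sum_j\mathsf M(V_j)^{-2/d},
\]
where $\mathsf M$ is the essential supremum of the density. Hence the conditional density of $(m_n)$ is at most $N^d(e/N')^{d/2}e^{3\delta d^2}\le N^{d/2}e^{4\delta d^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
By \eqref{N1}, $\mathbb E\oint_{\gamma_T}|\hat\zeta||dk|\le CT\eps$. So with probability $1-\mathcal O(T^{-3})$ we have $\tilde\tau\le\tau^*$ for all $(x,t)$. Proposition \ref{prop:extremal} gives the upper bound.

For the lower bound we reduce to $\mathcal O(T)$ variables. The operator attached to $\eta$ is $\int\mathsf K(s)\,d\eta(s)$, where $\mathsf K(s)=\alpha(s)e^{2i\Theta(k(s))}\ex_{k(s)}\otimes\ex_{k(s)}$. For $|x|+|t|\le T$, the function $\mathsf K$ is holomorphic in a fixed neighbourhood of $[-1,1]$, with trace norm at most $e^{CT}$. Its Legendre coefficients therefore have trace norm at most $e^{CT-cn}$. Fix a large $A$ and put $d=\lceil AT\rceil$. By \eqref{pert}, two perturbations with total variation at most $e^T$ and with the same moments $m_0,\dots,m_d$ give values of $\log\tau$ that differ by at most one.

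Let $s_0,\dots,s_d$ and $\varpi_0,\dots,\varpi_d$ be the Gauss nodes and weights of $\varrho_0$. The matrix $O=(\sqrt{\varpi_i}P_n(s_i))_{i,n}$ is orthogonal. For $y\in\C^{d+1}$ put
\[
\eta_y=\sum_i\sqrt{\varpi_i}\,y_i\,\delta_{s_i},\qquad \bP(y)=\bP\{e^{2i\Theta}\nu[\varrho_0+\eta_y]\}.
\]
Then $\|\eta_y\|\le|y|$, and $\eta_y$ has moment vector $O^{\top}y$. By Lemma \ref{lem:affine}, $\bP$ is affine in each variable. Let $R=T^3\eps$. A measure of total variation at most $\eps$ has a moment vector of length at most $(d+1)\eps\le R$. Hence
\[
M^2:=\max_{|y_i|\le R}\|\bP(y)\|^2\ge\tau_*/e .
\]

The random measure $\eta$ has $m_0=0$. To compensate, let $\eta'=\eta+\eps\omega_0\delta_0$, where $\omega_0$ is uniform on $[-1,1]$ and independent of $\eta$. This is a rank one change. By \eqref{pert} it alters $\log\tilde\tau$ by $\mathcal O(T)$.

Put $y=O\,(m_n(\eta'))_{n=0}^d\in\R^{d+1}$, which does not depend on $(x,t)$. By \eqref{N1}, $|y|\le R$ with probability $1-\mathcal O(T^{-4})$. Apply Lemma \ref{lem:density} with $\delta'=\delta/(64A^2)$ in place of $\delta$. On its event, $y$ has density at most $\eps^{-d-1}e^{4\delta'd^2}$. Intersect these two events. By Lemma \ref{lem:smallball}, the part of the intersection on which $\|\bP(y)\|^2\le e^{-\delta T^2}M^2$ has probability at most
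\[
(CT^3)^{d+1}e^{4\delta'd^2}e^{-\delta T^2/4}\le e^{-\delta T^2/8}.
\]
On the rest of the intersection,
\[
\log\tilde\tau(x,t)\ge\log\tau_*-\delta T^2-\mathcal O(T)\ge\F(x,t,L)-2\delta T^2 .
\]

Finally, \eqref{pert} shows that $\log\tilde\tau$ is $e^{CT}$-Lipschitz on $\{|x|+|t|\le T\}$. We take a union bound over a grid of mesh $e^{-CT}$, which has $e^{\mathcal O(T)}$ points, and use the uniform continuity of $\F$ in the scaled variables. The total exceptional probability is $\mathcal O(T^{-3})$. Since $\delta$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Breakdown of the gas asymptotics}

\begin{proof}[Proof of Theorem \ref{thm1}(iv)]
Put $\mathcal D(\hat x)=\F(\hat x,\hat t,1)-\F(\hat x,\hat t,\infty)\ge0$. This function vanishes at one point of the open interval $J$ and is positive at another. So it is not affine on $J$, and $\int\chi''\mathcal D\ne0$ for some $\chi\in C_c^\infty(J)$. Apply Theorem \ref{thm2} with $T$ a fixed multiple of $L$. By \eqref{intensity},
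\[
\int\chi(\hat x)\bigl(|\tilde q|^2-|q|^2\bigr)(L\hat x,L\hat t)\,d\hat x\longrightarrow\int\chi''\mathcal D\,d\hat x\ne0
\]
in probability. Testing Theorem \ref{thm2}(i) against a nonnegative cutoff equal to one on $J$ shows that $\int_J|q(L\hat x,L\hat t)|^2d\hat x$ is bounded. The Cauchy--Schwarz inequality now gives the claim.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor1} and \ref{cor2}]
For $c<1$, Corollary \ref{cor1} is Theorem \ref{thm1}(ii) with $\delta=(1-c)/2$. For $c>1$, apply Theorem \ref{thm1}(iv) with $\hat t=ct_N/L$ and $J=(2\xi_0\hat t,2\xi_1\hat t)$. On this interval $\Lambda(\cdot,\hat t)$ has supremum $c$, and $\Lambda\le0$ at the front.

In Corollary \ref{cor2} we have $L=o(T)$. The limit therefore follows from Theorem \ref{thm2}(ii), the continuity of $\F$ and \eqref{intensity}. In case (B) we also use the Borel--Cantelli lemma along integers $T$.

The difference $\F(\hat x,\hat t,0)-\F(\hat x,\hat t,\infty)$ vanishes to the right of the front. It is positive to the left, by Theorem \ref{thm1}(i). So it is not affine in any neighbourhood of the front.

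For $L=0$, only the values of $\phi$ on $\Sigma$ enter \eqref{var}. If $\Sigma$ is vertical, these values are $-(x+2t\Re E)\Im k$. Hence $\F(x,t,0)=\F(-1,0,0)\min(x+2t\Re E,0)^2$, whose second derivative in $x$ is the stated step function.
\end{proof}

\end{document}
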